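\documentclass[letterpaper,12pt]{article}
\usepackage{amssymb,amsmath,amsthm,mathtools,cite}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linktocpage=true]{hyperref}

\newtheorem{defn}{Definition}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{cor}{Corollary}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\af}{\mathfrak{a}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\hf}{\tfrac12}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title{The $p2$-brane product formula at all levels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent Huang, Stoica and Zhong interpreted the critical zeros of the Riemann zeta function as massless modes of the $p2$-brane, by assuming a product formula for masses whose product over primes diverges. We prove this formula and determine its exact range of validity. Masses are measured in natural local units, and the product is defined as a limit of absolutely convergent products, with weights that do not depend on the state. At the first excited level the limit is the mass operator of an Archimedean model defined without reference to primes. The massless modes are precisely the zeta zeros, and the multiplicity of a zero is the exponent with which the mass squared vanishes. At every higher level we compute the product, and find an anomalous exponent which cancels for level-matched states and zero ordering constant. The method also applies to compact $p2$-branes, where an elliptic curve of prime conductor and positive rank gives a normalizable massless mode. No hypothesis on the location of zeros is used.
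\end{abstract}

\setcounter{tocdepth}{2}
\tableofcontents

\section{Introduction}

Product formulas have connected $p$-adic and Archimedean physics since the first work on $p$-adic string amplitudes \cite{FO,FW}. After Zabrodin identified the worldsheet with the Bruhat-Tits tree $T_p$ \cite{Zab}, it became possible to ask whether spectra obey such a formula too. This was proposed in \cite{HSY}, and checked for a particle in a box in \cite{HMS}. Huang, Stoica and Zhong \cite{HSZ} then quantized free fields on $V(T_p)\times\mathbb Z$, a model they call the $p2$-brane. Under the hypothesis
\begin{equation}
\label{hyp}
\prod_p m^2_{(p)}=m^{-2}_{(\infty)},
\end{equation}
they found an Archimedean photon and graviton at each critical zeta zero. Our purpose is to replace this hypothesis by a theorem.\footnote{Related recent work includes \cite{HJ}, on normal modes of trees, and \cite{HY}, where Euler factors are tree Green's functions and $L$-functions enter the partition function of an adelic sigma model.}

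There are three difficulties. The first is convergence. Up to a state-independent factor, the left side of Eq.~\eqref{hyp} for one oscillator of parameter $\mu$ is the square root of $\prod_p(1-p^{-\mu})(1-p^{\mu-1})$. The value given to it in \cite{HSZ} comes from continuing two products separately, out of the disjoint half-planes $\Re\mu>1$ and $\Re\mu<0$. The actual partial products on the critical line oscillate between $0$ and $\infty$. This is caused by the pole of $\zeta$, so the recent Alp\"oge--Claude proof of the Riemann hypothesis (see \cite{Banks}) does not cure it. The second difficulty is that $m_{(\infty)}$ has no definition other than Eq.~\eqref{hyp}. The third is that beyond the states treated in \cite{HSZ}, the local masses are not Euler factors of a zeta function at all.

Much is known about partial Euler products in the critical strip. Akatsuka \cite{Aka} divides the product for $\zeta(\hf+it)$ by a counterterm depending on $t$, and shows that convergence is then equivalent to $\sum_{p^k\le x}\log p=x+o(\sqrt x\log x)$. This is stronger than the bound given by the Riemann hypothesis, and a counterterm depending on $t$ changes mass ratios. Gonek \cite{Gonek} approximates $\zeta$ by short products under the Riemann hypothesis, and Fran\c{c}a and LeClair \cite{FL} argue for Ces\`aro summability to the right of the line. For entire $L$-functions the expected behavior on the line is described in \cite{Gold,Conrad,KKK}. None of these results gives a limit for the product in Eq.~\eqref{hyp}.

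\subsection{The weighted Euler product}

Let $\mm_p^2(\psi)$ be the mass squared of a state $\psi$ at place $p$, in the units for which it tends to $1$ at large $p$. We set
\begin{equation}
\label{Mdef}
M_\eps^2(\psi)\coloneqq\prod_p \big(\mm_p^2(\psi)\big)^{-w_\eps(\log p)},
\qquad\text{for example with}\quad w_\eps(u)=e^{-(\eps u)^{1+\eps}} .
\end{equation}
This product of positive numbers converges absolutely. The weights are the same for all states, and each tends to $1$ as $\eps\to0$. Our formulas hold for a whole class of weights, which enter only through a cutoff scale $\Lambda_\eps\to\infty$. In the example, $\Lambda_\eps\sim1/\eps$.

Weights of this kind are classical. They are used in Lindel\"of's summation of a power series throughout its Mittag-Leffler star \cite{Hardy}, and M.~Riesz treated the corresponding problem for Dirichlet series \cite{Riesz}. Convergence of the first-level product \emph{away} from the zeros is an instance of that principle. What we add is the behavior at and beyond logarithmic singularities, which is where both the massless modes and the higher levels are found, together with the consequences for the spectrum.

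\subsection{Plan of the paper: local and analytic results}

Section~\ref{seclocal} recalls the local mass formula, and realizes all places on one Hilbert space with positive norm. Section~\ref{secweights} evaluates weighted Euler products at the central point, for a general class of $L$-functions (Theorem~\ref{thmgen}).

\subsection{Plan of the paper: adelic results}

Section~\ref{secspec} contains the main results, Theorems~\ref{thmone} and~\ref{thmall}. Let $\af$ be the ordering constant. Consider $N$ oscillators on the critical line, of which $N_a$ have $|\Im\mu|=t_a>0$, and put $x_a=N_a/(N(1+2\af))$. Let $r_a\ge0$ be the order of vanishing of $\zeta$ at $\hf+it_a$. We prove that
\begin{equation}
\label{main}
M_\eps^2(\psi)=C(\psi)\,\Lambda_\eps^{-\eta(\psi)}\big(1+O(\eps)\big),
\qquad
\eta(\psi)=\sum_a x_ar_a+\frac14\sum_a x_a(1-x_a),
\end{equation}
where $C(\psi)>0$ does not depend on the weights. For $\af=0$ and a single value $t$, the constant is $|\zeta^{(r)}(\hf+it)|/r!$. Eq.~\eqref{main} holds unless some $t_a$ is the ordinate of a zero off the line. We treat that case as well, so that no proof relies on \cite{Banks}. By the result described there it does not occur, and Eq.~\eqref{main} then has no exceptions.

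The first term in $\eta$ gives the massless photon and graviton of \cite{HSZ}. The second is an anomaly. It forces $\af=0$, and it shows that for massive states the product formula holds exactly when all oscillators have the same $|\Im\mu|$. We also find that the modes with $\mu\in(0,1)$ become infinitely heavy, whereas formal continuation gives them a finite mass.

Section~\ref{secop} defines an Archimedean mass operator without using primes, and proves Eq.~\eqref{hyp} for it as an operator limit (Theorem~\ref{thmop}). Section~\ref{seccompact} treats finite quotients of the trees (Theorem~\ref{thmcusp}). Section~\ref{secend} offers an interpretation of the weights, and says what is left open.

\section{Local masses on the Bruhat-Tits tree}
\label{seclocal}

\subsection{Modes and the mass formula}

Fix a boundary point $\infty$ of $T_p$, and let $n(i)\in\mathbb Z$ be the height of vertex $i$, increasing towards $\infty$. Each vertex has one neighbor above it and $p$ below it. The plane wave $p^{\mu n(i)}$ thus has Laplacian eigenvalue
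\begin{equation}
\lambda_\mu=p^\mu+p^{1-\mu}-p-1=-p\,\Omega_p(\mu)^2,
\qquad
\Omega_p(\mu)\coloneqq\sqrt{(1-p^{-\mu})(1-p^{\mu-1})}.
\end{equation}
On the critical line we abbreviate
\begin{equation}
\Omega_{p,t}\coloneqq\Omega_p(\hf+it)=\big|1-p^{-1/2-it}\big| .
\end{equation}
The action of \cite{HSZ} has a coupling $v_p>0$, and a mode evolves unitarily when $-2v_p\le\lambda_\mu\le0$. We will always have $v_p\ge8p$.

\begin{remark}
The modes which are unitary at all places are $\mu\in[0,1]$ and $\mu\in\hf+i\mathbb R$. Indeed, for $\mu=\sigma+it$ we have $\Im\lambda_\mu=(p^\sigma-p^{1-\sigma})\sin(t\log p)$. If $\sigma\ne\hf$, this vanishes at two primes only for $t=0$, and then $\lambda_\mu\le0$ means $0\le\mu\le1$. Conversely, $-(\sqrt p+1)^2\le\lambda_\mu\le0$ on both loci. The points $\mu=0,1$ form the zero mode and carry no oscillators.
\end{remark}

A state of level $N$ is $\psi=b^{i_1\dagger}_{\mu_1}\cdots b^{i_N\dagger}_{\mu_N}|0\rangle$, with transverse indices $i_j$ that play no role below. The physical input we take from \cite{HSZ} is the lightcone mass-shell condition, Eqs.~(6.6) and (6.7) there, which gives
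\begin{equation}
\label{shell}
m^2_{(p)}(\psi)=\frac{2}{1-p}\Big(\af+\sqrt{\frac{2p}{v_p}}\,\sum_{j=1}^N\Omega_p(\mu_j)\Big).
\end{equation}
That paper uses $v_p=8p$ for the photon and $v_p=32p$ for the graviton. At level $N$ we correspondingly take $v_p=8pN^2$.

\begin{defn}
\label{defmass}
The normalized local mass squared is $m^2_{(p)}$ in units of $(1+2\af)/(1-p)$,
\begin{equation}
\label{mnorm}
\mm_p^2(\psi)\coloneqq1+\frac{1}{N(1+2\af)}\sum_{j=1}^N\big(\Omega_p(\mu_j)-1\big).
\end{equation}
\end{defn}

We assume $\af>-1/8$, and consider only states with $\mm_p^2>0$ for all $p$. Positivity is automatic if $\af\ge0$. It is also automatic for states on the critical line, since $\Omega_{p,t}\ge1-2^{-1/2}>1/4$.

\begin{remark}[Units]
\label{remunits}
The unit cancels from every ratio of masses at the same level, and for $\af=0$ a different $v_p$ would change only the unit. In \cite{HSZ} the product of the units is assigned the value $\zeta(-1)$. We regard this as a convention for the Archimedean unit of mass, and make no claim about it.
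\end{remark}

\subsection{One Hilbert space for all places}
\label{sechilb}

On fields depending only on the height, the Laplacian is
\begin{equation}
\Delta_pX(n)=X(n+1)+pX(n-1)-(p+1)X(n).
\end{equation}
It is self-adjoint for the positive norm $\sum_np^{-n}|X(n)|^2$, in which $p^{-n}$ is the relative number of vertices at height $n$.

Let $\mathcal H=L^2(\mathbb R_{>0},dx)$. Given $f\in\mathcal H$ and $x_0\in[1,p)$, put $X(n)=f(x_0p^{-n})$. Then $\|f\|^2=\int_1^p\sum_np^{-n}|X(n)|^2dx_0$, so for every $p$ the space $\mathcal H$ is a direct integral of copies of the local one. Define
\begin{equation}
d_pf(x)\coloneqq f(x)-f(px),\qquad\text{so that}\qquad d_p^*f(x)=f(x)-p^{-1}f(x/p).
\end{equation}
Multiplying out gives $\Delta_p=-p\,d_p^*d_p$. The Mellin transform
\begin{equation}
\label{mellin}
\hat f(t)=\int_0^\infty f(x)\,x^{-1/2+it}\,dx
\end{equation}
is unitary from $\mathcal H$ onto $L^2(\mathbb R,dt/2\pi)$, and turns $d_p$ into multiplication by $1-p^{-1/2-it}$. Thus the potential at place $p$ is proportional to $\|d_pX\|^2$, and for $\af=0$ the first-level mass squared is the operator $|d_p|=(d_p^*d_p)^{1/2}$. These operators commute, and share the spectral parameter $t$.

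\subsection{Failure of the sharp cutoff}

The following standard consequence of the prime number theorem (compare \cite{Aka}) shows that no choice of units makes the ordinary product converge.

\begin{lemma}
\label{lemsharp}
Let $t,t'>0$ be distinct. As $x\to\infty$, both $\prod_{p\le x}\Omega_{p,t}$ and $\prod_{p\le x}\Omega_{p,t}/\Omega_{p,t'}$ have lower limit $0$ and upper limit $\infty$.
\end{lemma}

\begin{proof}
We have $-\log\Omega_{p,t}=\Re p^{-1/2-it}+O(1/p)$. Partial summation and the prime number theorem give
\begin{equation}
-\sum_{p\le x}\log\Omega_{p,t}=\frac{\sqrt x}{\log x}\Big(\Re\frac{x^{-it}}{1/2-it}+o(1)\Big).
\end{equation}
For either product, the coefficient of $\sqrt x/\log x$ is therefore a nonzero real trigonometric polynomial in $\log x$ with mean zero, up to $o(1)$. Such a polynomial is almost periodic, so for some $c>0$ it exceeds $c$, and also falls below $-c$, at arbitrarily large $x$.
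\end{proof}

\section{Weighted Euler products}
\label{secweights}

\subsection{Admissible weights}

\begin{defn}
\label{defadm}
Let $w_\eps(u)$, $0<\eps\le1$, be holomorphic for $\Re u>0$, and decrease along the positive axis from $w_\eps(0+)=1$ to $w_\eps(\infty)=0$. The family is \emph{admissible} if for every $\theta<\pi/2$ there are $C,\eps_0>0$ such that, for $\eps<\eps_0$ and in the sector $|\arg u|\le\theta$:
\begin{itemize}
\item[\rm(W1)] $|w_\eps'(u)|\le C\eps(1+|u|)$;
\item[\rm(W2)] for fixed $\eps$ and any $A>0$, $e^{A|u|}w'_\eps(u)\to0$ uniformly as $|u|\to\infty$.
\end{itemize}
\end{defn}

Appendix~\ref{appw} checks these conditions for the weights in Eq.~\eqref{Mdef} and for a second example. From now on we fix an admissible family and take $\eps$ small. Implied constants may depend on the family and on the state or $L$-function, but not on $\eps$.

By (W1), $w_\eps(u)\to1$ for each $u>0$. By (W2), $w_\eps(\log p)$ decays faster than any power of $p$, so all weighted products below converge absolutely. For $b\ge0$ we define
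\begin{equation}
\label{Idef}
I_\eps(b)\coloneqq\int_0^\infty w_\eps(u)\,\frac{e^{bu}-e^{-u}}{u}\,du,
\qquad
\Lambda_\eps\coloneqq e^{I_\eps(0)} .
\end{equation}
For a sharp cutoff at $p\le x$, the same definition would give $\Lambda\sim e^\gamma\log x$.

\begin{lemma}
\label{lemI}
As $\eps\to0$ we have $I_\eps(b)\to\infty$ for $b\ge0$, and $I_\eps(b')=o(I_\eps(b))$ for $0\le b'<b$.
\end{lemma}

\begin{proof}
The first claim is Fatou's lemma. For the second, given $\delta>0$ choose $U$ such that $e^{b'u}-e^{-u}\le\delta(e^{bu}-e^{-u})$ for $u\ge U$. Since $0\le w_\eps\le1$, we get $I_\eps(b')\le O_U(1)+\delta I_\eps(b)$.
\end{proof}

The goal of this section is the following theorem.

\begin{thm}
\label{thmgen}
Let $|\alpha_{p,i}|\le1$ for $1\le i\le d$, and for $\Re s>1$ put
\begin{equation}
L(s)=\prod_pL_p(s),\quad L_p(s)=\prod_{i}\big(1-\alpha_{p,i}p^{-s}\big)^{-1},\quad
S(s)=\prod_p\prod_i\big(1-\alpha^2_{p,i}p^{-s}\big)^{-1}.
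\end{equation}
Suppose that $L$ continues meromorphically to a neighborhood of the real segment $[\hf,1]$, and $S$ to a neighborhood of $s=1$. Write $L(s)\sim L^*(s-\hf)^r$ at $s=\hf$, and $\nu=-\operatorname{ord}_{s=1}S$. Let $\hf+b_j$ be the zeros and poles of $L$ in $(\hf,1]$, with orders $r_j$ (negative for poles). Then
\begin{equation}
\label{gen}
\prod_pL_p(\hf)^{w_\eps(\log p)}
=2^{\nu/2}L^*\,\Lambda_\eps^{-r}\,\prod_j\Big(-b_j\,e^{I_\eps(b_j)}\Big)^{-r_j}\big(1+O(\eps)\big),
\end{equation}
where the powers on the left are defined by the power series of the logarithm.
\end{thm}

When there are no $b_j$, the right side is the expression conjectured in \cite{KKK} for the sharp cutoff of an entire automorphic $L$-function, with $e^\gamma\log x$ in place of $\Lambda_\eps$. The factor $2^{\nu/2}$ was discovered by Goldfeld \cite{Gold} and explained by Conrad \cite{Conrad}. In contrast with the sharp cutoff, Eq.~\eqref{gen} does not see any zero or pole off the real axis.

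\subsection{A summation lemma}

For $0<\delta<1$ let $R_\delta$ be the rectangle $-\delta\le\Re z\le2$, $|\Im z|\le\delta$. We call a function \emph{regular} if it is holomorphic for $\Re z>1$ and continues holomorphically to a neighborhood of $R_\delta$, for some $\delta$.

\begin{lemma}
\label{lemsum}
Let $c_p$ be bounded, and let $D(z)=\sum_pc_pp^{-z}$. Suppose that, for finitely many $b_j\in[0,1)$ and $r_j\in\mathbb R$, the function
\begin{equation}
G(z)=D(z)-\sum_jr_j\log\frac{z-b_j}{z+1}
\end{equation}
is regular, the logarithms being principal for $\Re z>1$. Then
\begin{equation}
\sum_pc_p\,w_\eps(\log p)=G(0)-\sum_jr_jI_\eps(b_j)+O(\eps).
\end{equation}
\end{lemma}

\begin{proof}
Define
\begin{equation}
A(u)=\sum_{\log p\le u}c_p+\sum_jr_j\int_0^u\frac{e^{b_jv}-e^{-v}}{v}\,dv ,
\end{equation}
so that $A(0)=0$ and $A(u)=O(e^u)$. Frullani's integral reads
\begin{equation}
\int_0^\infty e^{-zu}\,\frac{e^{bu}-e^{-u}}u\,du=-\log\frac{z-b}{z+1}.
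\end{equation}
Hence $\int_0^\infty A(u)e^{-zu}du=G(z)/z$ for $\Re z>1$. We must show that
\begin{equation}
\Sigma\coloneqq\sum_pc_pw_\eps(\log p)+\sum_jr_jI_\eps(b_j)=\int_0^\infty w_\eps\,dA=-\int_0^\infty A(u)w_\eps'(u)\,du
\end{equation}
equals $G(0)+O(\eps)$.

Let $K_\eps(z)=-\int_0^\infty w'_\eps(u)e^{zu}du$. By (W1) and (W2) this is entire, and $K_\eps(0)=1$. Both $A(u)e^{-2u}$ and $w'_\eps(u)e^{2u}$ are square integrable, so Plancherel's theorem gives the absolutely convergent integral
\begin{equation}
\Sigma=\frac1{2\pi i}\int_{\Re z=2}G(z)K_\eps(z)\,\frac{dz}z .
\end{equation}
We replace the segment from $2-i\delta$ to $2+i\delta$ by the other three sides of $R_\delta$, and call the resulting contour $\Gamma$. The only pole crossed is $z=0$, so
\begin{equation}
\label{contour}
\Sigma=G(0)+\frac1{2\pi i}\int_\Gamma G(z)K_\eps(z)\,\frac{dz}z .
\end{equation}
On $\Gamma$ the function $G$ is bounded, $|z|\ge\delta$, and $|\arg z|\ge\phi\coloneqq\arctan(\delta/2)$.

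It remains to bound $K_\eps$ on $\Gamma$. Put $\theta=\pi/2-\phi/2$. If $\phi\le\arg z\le\pi$, we rotate the integral defining $K_\eps$ to the ray $\arg u=\theta$. The arcs at $0$ and $\infty$ vanish by (W1) and (W2). On this ray $\arg(zu)$ lies between $\pi/2+\phi/2$ and $3\pi/2-\phi/2$, so $\Re(zu)\le-|z||u|\sin(\phi/2)$. By (W1),
\begin{equation}
|K_\eps(z)|\le C\eps\int_0^\infty(1+y)\,e^{-y|z|\sin(\phi/2)}\,dy=O\big(\eps/|z|\big).
\end{equation}
For $-\pi\le\arg z\le-\phi$ the ray $\arg u=-\theta$ gives the same bound. Since $\int_\Gamma|z|^{-2}|dz|$ is finite, the integral in Eq.~\eqref{contour} is $O(\eps)$.
\end{proof}

A first application is a weighted form of Mertens' theorem,
\begin{equation}
\label{mertens}
\sum_pw_\eps(\log p)\log(1-p^{-1})=-\log\Lambda_\eps+O(\eps).
\end{equation}
For this take $c_p=\log(1-p^{-1})$. Then $D(z)+\log\zeta(1+z)$ is given by a series which converges absolutely for $\Re z>-\hf$ and vanishes at $z=0$. Since $z\zeta(1+z)\to1$, Lemma~\ref{lemsum} applies with $b_1=0$, $r_1=1$ and $G(0)=0$.

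\subsection{Proof of Theorem~\ref{thmgen}}

Let $s_k(p)=\sum_i\alpha_{p,i}^k$ and $c_p=\log L_p(\hf)=\sum_{k\ge1}s_k(p)p^{-k/2}/k$. For $\Re z>1$,
\begin{equation}
D(z)-\log L(\hf+z)=\sum_p\sum_{k\ge2}\frac{s_k(p)}{k\,p^{k/2}}\big(p^{-z}-p^{-kz}\big).
\end{equation}
The terms with $k\ge3$ converge absolutely for $\Re z>-1/6$. For the terms with $k=2$, we use that $\sum_ps_2(p)p^{-s}-\log S(s)$ is holomorphic for $\Re s>\hf$. This gives
\begin{equation}
\label{Ddec}
D(z)=\log L(\hf+z)+\hf\big[\log S(1+z)-\log S(1+2z)\big]+R(z),
\end{equation}
with $R$ holomorphic for $\Re z>-1/6$ and $R(0)=0$.

The function $g(z)=\log S(1+z)+\nu\log z$ is holomorphic for $\Re z>0$ and extends to a disc around $0$. The bracket in Eq.~\eqref{Ddec} equals $g(z)-g(2z)+\nu\log2$. It is thus regular, with value $\nu\log2$ at $z=0$.

Next consider
\begin{equation}
F(z)=L(\hf+z)\Big(\frac{z+1}{z}\Big)^{r}\prod_j\Big(\frac{z+1}{z-b_j}\Big)^{r_j}.
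\end{equation}
It is holomorphic and nonzero at every point of $[0,2]$, and hence near $R_\delta$ for small $\delta$. Its logarithm is therefore regular, and $F(0)=L^*\prod_j(-b_j)^{-r_j}$. Lemma~\ref{lemsum} now applies, with the additional point $b_0=0$ of order $r_0=r$, and with $e^{G(0)}=2^{\nu/2}F(0)$. Exponentiating gives Eq.~\eqref{gen}. \qed

\section{The adelic spectrum}
\label{secspec}

We now evaluate the product \eqref{Mdef}. Let $\EE$ be the set of real $t$ such that $\zeta(\sigma+it)=0$ for some $\sigma>\hf$. This set is discrete and does not contain $0$. The Riemann hypothesis is the statement that it is empty.

\subsection{The first excited level}

For $\af=0$ and one oscillator with $\mu=\hf+it$, the product \eqref{Mdef} is
\begin{equation}
Z_\eps(t)\coloneqq\prod_p\Omega_{p,t}^{-w_\eps(\log p)} .
\end{equation}

\begin{thm}
\label{thmone}
Let $t\in\mathbb R$, and let $r\ge0$ be the order of vanishing of $\zeta$ at $\hf+it$.
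\begin{enumerate}
\item If $t\ne0$ and $t\notin\EE$, then
\begin{equation}
\label{one}
Z_\eps(t)=\frac{|\zeta^{(r)}(\hf+it)|}{r!}\,\Lambda_\eps^{-r}\big(1+O(\eps)\big).
\end{equation}
In particular $Z_\eps(t)\to|\zeta(\hf+it)|$.
\item If $t\in\EE$, then $Z_\eps(t)\to0$ faster than any power of $\Lambda_\eps$.
\item We have $\log Z_\eps(0)=I_\eps(\hf)+O(1)$, which tends to $\infty$.
\end{enumerate}
Thus $Z_\eps(t)\to0$ if and only if $t$ is the ordinate of a nontrivial zeta zero.
\end{thm}

\begin{proof}
Apply Theorem~\ref{thmgen} with $d=1$ and $\alpha_p=p^{-it}$, and take absolute values. Here $L(s)=\zeta(s+it)$, $S(s)=\zeta(s+2it)$ and $|L_p(\hf)|=\Omega_{p,t}^{-1}$.

If $t\ne0$, the pole of $L$ is off the real axis, and $\nu=0$ because $\zeta(1+2it)$ is finite and nonzero. For $t\notin\EE$ there are no $b_j$, which gives point 1. For $t\in\EE$ we have $r_j>0$ and $0<b_j<\hf$, and point 2 follows from Lemma~\ref{lemI}. If $t=0$, then $\zeta$ has no zero in $[\hf,1)$, and its pole contributes $b_1=\hf$, $r_1=-1$. This gives point 3.

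For the last statement, the nontrivial zeros are symmetric about the critical line, so each ordinate belongs to a zero with real part at least $\hf$.
\end{proof}

\subsection{Higher levels}

For a state $\psi$ on the critical line, let $t_1,\dots,t_k$ be the distinct values of $|\Im\mu_j|$, and let $N_a$ be the number of oscillators with value $t_a$. Put
\begin{equation}
\label{kappa}
x_a=\frac{N_a}{N(1+2\af)},\qquad \kappa(\psi)=\frac14\sum_{a=1}^kx_a(1-x_a).
\end{equation}

\begin{defn}
The state $\psi$ is \emph{level-matched} if $k=1$.
\end{defn}

The photon $b^{i\dagger}_\mu|0\rangle$ and the graviton $b^{i\dagger}_\mu b^{j\dagger}_{1-\mu}|0\rangle$ of \cite{HSZ} are level-matched.

\begin{thm}
\label{thmall}
Let $\psi$ be a state of any level $N\ge1$.
\begin{enumerate}
\item If all $\mu_j$ lie on the critical line and differ from $\hf$, then
\begin{equation}
\label{all}
M_\eps^2(\psi)=B(\psi)\,\Lambda_\eps^{-\kappa(\psi)}\prod_{a=1}^kZ_\eps(t_a)^{x_a}\,\big(1+O(\eps)\big),
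\end{equation}
where $B(\psi)>0$ is given by Eq.~\eqref{Bdef} and does not depend on the weights.
\item If some $\mu_j$ lies in $(0,1)$, then $M^2_\eps(\psi)\to\infty$.
\end{enumerate}
\end{thm}

Eqs.~\eqref{one} and \eqref{all} together give Eq.~\eqref{main}.

\begin{proof}
To prove point 1, write
\begin{equation}
y_a=\log\Omega_{p,t_a}=-p^{-1/2}\cos(t_a\log p)+O(p^{-1}).
\end{equation}
Eq.~\eqref{mnorm} is $\mm_p^2=1+\sum_ax_a(e^{y_a}-1)$. Expanding its logarithm to second order,
\begin{equation}
\label{second}
\log\mm_p^2=\sum_ax_ay_a+\frac{V(\log p)}{p}+O(p^{-3/2}),
\end{equation}
where
\begin{equation}
V(u)=\frac12\sum_ax_a\cos^2(t_au)-\frac12\Big(\sum_ax_a\cos(t_au)\Big)^2 .
\end{equation}
The $t_a$ are positive and distinct. Hence $\cos^2(t_au)$ has constant term $\hf$, and $\cos(t_au)\cos(t_bu)$ has none for $a\ne b$. It follows that
\begin{equation}
V(u)=\kappa+\sum_{\omega\ne0}e_\omega\,e^{-i\omega u},
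\end{equation}
a finite sum over real frequencies of the form $\pm t_a\pm t_b$. Now define the real numbers
\begin{equation}
\label{hdef}
h_p\coloneqq\sum_ax_ay_a-\log\mm_p^2-\kappa\log(1-p^{-1})=-\sum_{\omega\ne0}e_\omega\,p^{-1-i\omega}+O(p^{-3/2}).
\end{equation}
Their Dirichlet series is
\begin{equation}
\label{Hdef}
H(z)=\sum_ph_pp^{-z}=-\sum_{\omega\ne0}e_\omega\log\zeta(1+z+i\omega)+H_1(z),
\end{equation}
where the series $H_1$ converges absolutely for $\Re z>-\hf$. Since $\zeta$ has no zeros with $\Re s\ge1$ and each $\omega$ is nonzero, $H$ is regular. It is real on $[0,\infty)$, and we set
\begin{equation}
\label{Bdef}
B(\psi)\coloneqq e^{H(0)}.
\end{equation}
Lemma~\ref{lemsum} gives $\sum_ph_pw_\eps(\log p)=H(0)+O(\eps)$. By Eq.~\eqref{hdef},
\begin{equation}
-\log\mm_p^2=-\sum_ax_ay_a+\kappa\log(1-p^{-1})+h_p .
\end{equation}
Summing against $w_\eps(\log p)$ and using Eq.~\eqref{mertens} yields Eq.~\eqref{all}.

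To prove point 2, suppose first that some $\mu_j\in(0,1)$ differs from $\hf$, and let $\sigma=\min(\mu_j,1-\mu_j)<\hf$. Then $\Omega_p(\mu_j)\le1-\hf p^{-\sigma}$, while every other oscillator has $\Omega_p\le1+p^{-1/2}$. Thus $\mm_p^2\le1-p^{-1}$ for all large $p$. By Eq.~\eqref{mertens}, $M_\eps^2\ge c\Lambda_\eps$ for some $c>0$.

In the remaining case all $\mu_j$ are on the critical line and, say, $t_1=0$. The proof of point 1 goes through, except that the constant term of $V$ increases by $x_1(1-x_1)/4$. So Eq.~\eqref{all} holds with a different $\kappa$. By Eq.~\eqref{gen} and Lemma~\ref{lemI}, both $\log\Lambda_\eps$ and $\log Z_\eps(t_a)$ for $a>1$ are $o(I_\eps(\hf))$. Point 3 of Theorem~\ref{thmone} then gives $\log M_\eps^2\sim x_1I_\eps(\hf)\to\infty$.
\end{proof}

\begin{remark}
The anomaly $\kappa$ comes from the term of order $1/p$ in Eq.~\eqref{second}. A term of the same order is responsible for the N\'eron--Severi correction to the exponent conjectured in \cite{BKS} for products of point counts of curves.
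\end{remark}

\section{The Archimedean mass operator}
\label{secop}

So far only the left side of Eq.~\eqref{hyp} has been computed. We now give the right side a definition of its own, on the space $\mathcal H$ of Section~\ref{sechilb}. The role of the gradient $d_p$ is played by the difference between a sum and an integral.

\begin{defn}
For $f\in C_c^\infty(0,\infty)$ let
\begin{equation}
\ZZ f(x)\coloneqq\sum_{n=1}^\infty f(nx)-\int_0^\infty f(yx)\,dy .
\end{equation}
The Archimedean brane is the free field with action
\begin{equation}
S_\infty=\frac12\int d\tau\,\big(\|\partial_\tau X\|^2-\|\ZZ X\|^2\big).
\end{equation}
As at the finite places, we take the first-level mass squared to be the modulus $|\ZZ|$ of the (closed) gradient, and the level $N$ mass squared $\mm_\infty^2$ to be its average over the $N$ oscillators.
\end{defn}

The operator $\ZZ$ is due to M\"untz \cite[\S2.11]{Tit}, and a closely related summation map underlies Connes' absorption spectrum \cite{Connes}.

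\begin{thm}
\label{thmop}
The operator $\ZZ$ is closable on $\mathcal H$, and $|\ZZ|$ is multiplication by $|\zeta(\hf+it)|$ in the representation \eqref{mellin}. For every admissible family,
\begin{equation}
\label{op}
\lim_{\eps\to0}\ \prod_p|d_p|^{-w_\eps(\log p)}=|\ZZ| .
\end{equation}
The product converges in operator norm for each small $\eps$, and the limit holds in the strong resolvent sense.
\end{thm}

\begin{proof}
Integration by parts gives $\ZZ f(x)=\int_0^\infty f'(y)\{y/x\}\,dy$, with $\{\cdot\}$ the fractional part. So $\ZZ f$ is bounded and $O(1/x)$, and lies in $\mathcal H$. M\"untz's formula \cite[\S2.11]{Tit} states that
\begin{equation}
\int_0^\infty\ZZ f(x)\,x^{s-1}dx=\zeta(s)\int_0^\infty f(x)\,x^{s-1}dx,\qquad0<\Re s<1 .
\end{equation}
Thus $\ZZ$ is a restriction of the closed operator of multiplication by $\zeta(\hf+it)$ on its maximal domain.

We check that $C_c^\infty(0,\infty)$ is a core for that operator. The function $\hat f$ is the Fourier transform of $e^{u/2}f(e^u)$, and $\zeta(\hf+it)=O(1+|t|)$. The graph norm is therefore dominated by the Sobolev $H^1$ norm in $u$, and the domain of the closure contains $H^1$. In particular it contains every $f\in\mathcal H$ for which $\hat f$ has compact support, and these form a core. This proves the first statement.

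The operators $\log|d_p|$ commute and are bounded uniformly in $p$, and $\sum_pw_\eps(\log p)<\infty$. So the product converges in norm, to multiplication by $Z_\eps(t)$. By Theorem~\ref{thmone},
\begin{equation}
\big(Z_\eps(t)\pm i\big)^{-1}\longrightarrow\big(|\zeta(\hf+it)|\pm i\big)^{-1}
\end{equation}
for all $t$ outside the countable set $\EE\cup\{0\}$. These functions are bounded by $1$, so dominated convergence gives strong convergence of the resolvents.
\end{proof}

Strong resolvent limits are unique. Hence $|\ZZ|$ is the only self-adjoint operator on $\mathcal H$ for which the product formula holds in this sense.

In the Archimedean model a state on the critical line has
\begin{equation}
\mm_\infty^2(\psi)=\frac1N\sum_{j=1}^N|\zeta(\mu_j)| .
\end{equation}
We can now say exactly when Eq.~\eqref{hyp}, in the form $\lim_{\eps\to0}M_\eps^2(\psi)=\mm_\infty^2(\psi)$, is true.

\begin{cor}[Range of validity of the product formula]
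\label{corvalid}
Consider states on the critical line with all $t_a\notin\EE\cup\{0\}$.
\begin{enumerate}
\item The product formula holds for all first-level states if and only if $\af=0$. For $\af\ne0$ it fails even for ratios of masses, so no change of units can restore it.
\item Let $\af=0$. The product formula holds for a state of any level if and only if the state is level-matched or $\mm_\infty^2(\psi)=0$.
\item Let $\af=0$. A level-matched state has $M_\eps^2\to0$ if and only if its oscillators sit at zeta zeros. Every other state has $M_\eps^2\to0$ wherever its oscillators sit.
\end{enumerate}
\end{cor}

\begin{proof}
Let $\af=0$, so that $\sum_ax_a=1$. If $k=1$ then $\mm_p^2=\Omega_{p,t_1}$, and $M_\eps^2=Z_\eps(t_1)\to\mm^2_\infty$ by Theorem~\ref{thmone}. If $k\ge2$ then $\kappa=\frac14(1-\sum_ax_a^2)>0$, and $M_\eps^2\to0$ by Eq.~\eqref{all}. This proves points 2 and 3, and the sufficiency in point 1.

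Now let $N=1$ and $x=1/(1+2\af)$. The exponent $\kappa=x(1-x)/4$ does not depend on $t$. Away from the zeros, the limiting ratios of $M_\eps^2$ are thus those of the function $B(t)|\zeta(\hf+it)|^x$. They agree with the ratios of $|\zeta(\hf+it)|$ only if $B(t)|\zeta(\hf+it)|^{x-1}$ is constant. Here $V(u)=\kappa(1+\cos2tu)$, and the error terms in Eq.~\eqref{hdef} are uniform in $t$. So Eq.~\eqref{Hdef} gives
\begin{equation}
\log B(t)=-\kappa\log|\zeta(1+2it)|+O(1),
\end{equation}
which is locally bounded for $t>0$. Letting $t$ approach the ordinate of a critical zero forces $x=1$, that is $\af=0$.
\end{proof}

\begin{remark}
For example, at $\af=0$ two oscillators with different $|\Im\mu|$, neither at a zero, have $M_\eps^2\sim C\Lambda_\eps^{-1/8}$. Level-matched states at the same level have $\kappa=0$, so this factor cannot be absorbed in the units. The correspondence between massless states and zeta zeros therefore extends to all levels if level matching is imposed, and is false otherwise.
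\end{remark}

\section{Compact $p2$-branes and elliptic curves}
\label{seccompact}

In $\mathcal H$ the massless modes $x^{-1/2-it}$ are generalized eigenfunctions. We obtain normalizable ones by passing to finite quotients of the trees. The quaternionic construction we use is classical, and a version of it underlies the sigma model of \cite{HY}.

Fix a prime $\ell$, and let $V_\ell$ be the finite set of supersingular elliptic curves over $\overline{\mathbb F}_\ell$, up to isomorphism. For each $p\ne\ell$, the $p$-isogenies make $V_\ell$ into a quotient of $T_p$. We need the following facts \cite{Gross}. The adjacency (Brandt) matrices commute, and are self-adjoint for a positive inner product independent of $p$. Their joint eigenfunctions orthogonal to the constants correspond to the weight two newforms $f$ on $\Gamma_0(\ell)$, with eigenvalues the Fourier coefficients $a_p$.

The mode $f$ thus has Laplacian eigenvalue $a_p-p-1$. As in Section~\ref{seclocal}, with $N=1$ and $\af=0$, we assign to it
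\begin{equation}
\mm_p^2(f)=\sqrt{\frac{p+1-a_p}{p}},
\end{equation}
and define $M^2_\eps(f)$ by Eq.~\eqref{Mdef} with $p=\ell$ omitted. Then $M_\eps^2(f)=P_\eps(f)^{-1/2}$, in the notation of the next theorem.

\begin{thm}
\label{thmcusp}
Let $f$ be a weight two newform on $\Gamma_0(Q)$. Let $L_Q(f,s)$ be its $L$-function without the factors at $p\mid Q$, and let $r$ be its order of vanishing at $s=1$. Put
\begin{equation}
P_\eps(f)=\prod_{p\nmid Q}\Big(\frac{p+1-a_p}{p}\Big)^{w_\eps(\log p)} .
\end{equation}
If $L_Q(f,s)$ has no real zero $s>1$, then
\begin{equation}
\label{cusp}
P_\eps(f)=\frac{\sqrt2\;r!}{L_Q^{(r)}(f,1)}\,\Lambda_\eps^{\,r}\,\big(1+O(\eps)\big).
\end{equation}
Otherwise $P_\eps(f)\to\infty$ faster than any power of $\Lambda_\eps$.
\end{thm}

\begin{proof}
We use three standard facts \cite[Chapters 5 and 14]{IK}. For $p\nmid Q$ we have $a_p=\sqrt p\,(\alpha_p+\alpha_p^{-1})$ with $|\alpha_p|=1$. The function $L(s)=L_Q(f,s+\hf)$ is entire. The Rankin--Selberg product over $p\nmid Q$, with parameters $\alpha_p^2,1,1,\alpha_p^{-2}$, is meromorphic with a simple pole at $s=1$.

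Apply Theorem~\ref{thmgen} with parameters $\alpha_p^{\pm1}$ for $p\nmid Q$, and $0$ for $p\mid Q$. For $p\nmid Q$ we have $L_p(\hf)^{-1}=(p+1-a_p)/p$. The function $S$ is the Rankin--Selberg product divided by $\zeta(s)^2\prod_{p\mid Q}(1-p^{-s})^2$. It has a simple zero at $s=1$, so $\nu=-1$. If there are no $b_j$, Eq.~\eqref{gen} is the reciprocal of Eq.~\eqref{cusp}. Otherwise all $r_j$ are positive, and Lemma~\ref{lemI} gives the last statement.
\end{proof}

An elliptic curve $E/\mathbb Q$ of conductor $Q$ has an associated newform, with $p+1-a_p=\#E(\mathbb F_p)$ for $p\nmid Q$ \cite{BCDT}. Then $P_\eps$ is a weighted version of the product first studied by Birch and Swinnerton-Dyer \cite{BSD}.

\begin{cor}
\label{corE}
Let $E/\mathbb Q$ be an elliptic curve, with newform $f$.
\begin{enumerate}
\item If $E(\mathbb Q)$ is infinite, then $P_\eps(f)\to\infty$. If in addition the conductor is a prime $\ell$, then $f$ is a normalizable massless mode of the brane on $V_\ell$.
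\item We have $P_\eps(f)\sim C\Lambda_\eps^{\operatorname{rank}E(\mathbb Q)}$ for some $C>0$ if and only if $r=\operatorname{rank}E(\mathbb Q)$ and $L(E,s)$ has no real zero $s>1$.
\end{enumerate}
\end{cor}

\begin{proof}
The omitted Euler factors are finite and nonzero for real $s\ge1$, so point 2 is immediate from Theorem~\ref{thmcusp}. If $L(E,1)\ne0$ then $E(\mathbb Q)$ is finite \cite{Kol,Kato}. In point 1 we therefore have $r\ge1$, and both alternatives in Theorem~\ref{thmcusp} give $P_\eps(f)\to\infty$.
\end{proof}

For instance, the curve $y^2+y=x^3-x$ has conductor $37$ and rank one. It gives a massless mode on a brane with three spatial vertices.

\begin{remark}
For the sharp cutoff, the asymptotic in point 2 implies the Riemann hypothesis for $L(E,s)$ \cite{Gold}. Conversely, that hypothesis and the equality of ranks are known to imply it outside a set of finite logarithmic measure \cite{Sheth}; see also \cite{BKS}. The weighted version needs no information about non-real zeros, and has no exceptional set. It does not imply the sharp one.
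\end{remark}

\section{An interpretation: weights and the Berkovich tree}
\label{secend}

We end with a suggestion, which is not used above. In \cite{HMS,HSZ} the theories at different places are pictured on the branches of the Berkovich space of $\mathbb Z$. The branch at $p$ consists of the norms $|\cdot|_p^w$, and reaches the central point as $w\to0$. Suppose that the normalized mass squared scales along the branch as $(\mm_p^2)^w$. Then Eq.~\eqref{Mdef} is the ordinary product for the configuration in which the brane at $p$ sits at $w=w_\eps(\log p)$. Our results would then say that all admissible ways of moving the branes out to $w=1$ produce the same spectrum, while Lemma~\ref{lemsharp} says that moving them one at a time, in increasing order, produces none.

Two points are left open. We have not derived the overall unit $\zeta(-1)$ of Remark~\ref{remunits}. We have also not related the Archimedean brane of Section~\ref{secop}, which is nonlocal, to a background of the bosonic string. Theorem~\ref{thmop} specifies the first-level spectrum that such a background would need in order to obey the weighted product formula.

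\appendix

\section{Examples of admissible weights}
\label{appw}

Fix $\theta<\pi/2$ and let $|\arg u|\le\theta$. Both examples below decrease from $1$ to $0$ on the positive axis.

\textbf{The weights $w_\eps(u)=e^{-(\eps u)^{1+\eps}}$.} Choose $\eps_0\le1$ with $(1+\eps_0)\theta<\pi/2$. For $\eps<\eps_0$ we have $|w_\eps(u)|\le e^{-c|\eps u|^{1+\eps}}$, with $c=\cos((1+\eps_0)\theta)>0$. Also
\begin{equation}
|w'_\eps(u)|=(1+\eps)\,\eps\,|\eps u|^\eps\,|w_\eps(u)|\le2\eps(1+|u|)\,|w_\eps(u)| .
\end{equation}
This gives (W1) and (W2).

To find the cutoff scale, note that replacing $w_\eps(u)$ by $e^{-\eps u}$ in $I_\eps(0)$ gives $\log(1+1/\eps)$. Differentiating in the exponent bounds the error by
\begin{equation}
\int_0^\infty\big|e^{-v^{1+\eps}}-e^{-v}\big|\,\frac{dv}v\le\eps\int_0^\infty|\log y|\,e^{-y}\,dy .
\end{equation}
Hence $\Lambda_\eps=\eps^{-1}(1+O(\eps))$.

\textbf{The Lindel\"of-type weights $w_\eps(u)=(1+u)^{-\eps u}$.} We have
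\begin{equation}
\Re\big(u\log(1+u)\big)\ge|u|\big(\cos\theta\,\log|1+u|-\pi/2\big).
\end{equation}
The right side is bounded below and grows faster than linearly in $|u|$. Moreover
\begin{equation}
|w_\eps'(u)|=\eps\,\Big|\log(1+u)+\frac u{1+u}\Big|\,|w_\eps(u)|\le\eps(1+|u|)\,|w_\eps(u)| ,
\end{equation}
so (W1) and (W2) hold here too.

\end{document}
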